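\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{invariant}[theorem]{Invariant}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Insert}{\texttt{Insert}}
\newcommand{\Delete}{\texttt{Delete}}
\newcommand{\Spans}{\texttt{Spans?}}

\title{Parametric Matroid Optimization in\\ $O(\log m)$ Rank Queries per Breakpoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parametric matroid optimization asks for all minimum weight bases of a matroid whose weights are linear functions of a parameter. For $m$ elements, rank $r$ and $k$ breakpoints, we solve the problem with $O(m+k\log m)=O(mr^{1/3}\log m)$ rank queries, and we prove that $\Omega(mr^{1/3}/\log r)$ queries are necessary. With a depth hierarchy, we also obtain $\tilde O(mr^{2/3})$ expected time for every matroid that has a polylogarithmic dynamic oracle. Earlier methods give $\tilde O(mr)$ for both measures.
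\end{abstract}

\section{Introduction}

The input to the \emph{parametric matroid} problem is a matroid $M$ of rank $r$ on a set $E$ of $m$ elements, with a weight $w_e(\lambda)=a_e+b_e\lambda$ for each $e\in E$. We call $\lambda$ the \emph{time}. As time runs from $-\infty$ to $\infty$, the minimum weight basis $B(\lambda)$ changes through a sequence of \emph{swaps}, or breakpoints, each exchanging one element for another. The task is to report $B(-\infty)$ and all $k$ swaps. This is the same as tracing the convex trade-off curve between two linear objectives over the bases. Uniform matroids give the $k$-level problem, and graphic matroids give parametric minimum spanning trees.

We consider two ways of accessing $M$. A \emph{rank oracle} returns $\rk(S)$ for any $S\subseteq E$, and we count the queries. A \emph{dynamic oracle} holds one set $S$, initially empty, and supports three operations.
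\begin{itemize}
\item $\Insert(e)$: Add $e$ to $S$.
\item $\Delete(e)$: Remove $e$ from $S$.
\item $\Spans(e)$: Report whether $\rk(S+e)=\rk(S)$.
\end{itemize}
The second model accounts for the cost of writing down a query, so bounds in it translate into running times. It is a non-persistent version of the model of Blikstad, Mukhopadhyay, Nanongkai, and Tu~\cite{BMNT}.

Our first two theorems determine the worst case number of rank queries up to logarithmic factors.

\begin{theorem}\label{thm:rank}
A deterministic polynomial time algorithm solves the parametric matroid problem with at most $2m+2k\lceil\log_2 m\rceil$ rank queries. This is $O(mr^{1/3}\log m)$ in the worst case.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $r\ge 3$ and $m\ge 3r$. Every randomized algorithm that solves the parametric matroid problem with probability at least $2/3$ makes $\Omega(mr^{1/3}/\log r)$ rank queries on some transversal matroid with $m$ elements and rank $r$.
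\end{theorem}

\begin{theorem}\label{thm:dynamic}
Suppose $M$ has a dynamic oracle with amortized expected time $U\ge1$ per operation. There are Las Vegas algorithms for the parametric matroid problem with expected running times
\[
O(U\cdot mr^{2/3}\log^3 m)\qquad\text{and}\qquad O(U\cdot m\sqrt{k+1}\,\log^2 m).
\]
\end{theorem}

Theorem~\ref{thm:dynamic} is not known to be tight. It falls short of the worst case output size by a factor of about $r^{1/3}$.

\subsection{A Brief History of Parametric Matroid Optimization}

\paragraph{Counting Breakpoints.}
Gusfield~\cite{Gusfield} showed that a graph with $n$ vertices and $m$ edges has $O(m\sqrt n)$ breakpoints, using the fact that every swap lowers a slope. Dey~\cite{Dey} proved $k=O(mr^{1/3})$ for all matroids, which matches a construction of Eppstein~\cite{Eppstein98}. For graphs, Eppstein~\cite{Eppstein21} later gave a lower bound of $\Omega(m\log n)$.

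\paragraph{Finding Breakpoints.}
One can sort the $O(m^2)$ crossings of the weight functions and test each with one oracle call. The method of Eisner and Severance~\cite{ES} instead runs the greedy algorithm $O(k+1)$ times. Fern\'andez-Baca, Slutzki, and Eppstein~\cite{FSE} solved the graphic case in $O(mn\log n)$ time by sparsification. Their approach applies to any matroid and then makes $O(mr\log m)$ oracle calls. Agarwal, Eppstein, Guibas, and Henzinger~\cite{AEGH} spend $\tilde O(n^{2/3})$ time per swap in general graphs, which is again $\tilde O(mn)$ under Dey's bound, and less in planar graphs. Faster algorithms are known when only one special breakpoint is wanted; see Katoh and Tokuyama~\cite{KT}. For a survey and for recent work on general matroids see~\cite{Survey,BFR}. We know of no earlier algorithm for general matroids that makes $o(mr)$ oracle calls in the worst case.

\paragraph{Contribution.}
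Our approach resembles the strategy behind the dynamic connectivity structure of Huang, Huang, Kopelowitz, Pettie, and Thorup~\cite{HHKPT}, which builds on~\cite{HT,HLT}. There, edges have depths, and moving an edge by one depth is far cheaper than searching for a replacement edge. Moreover, the costly enumeration at a depth starts only after a cheap test indicates that it will be paid for.

Theorem~\ref{thm:rank} has an analogue of the second idea. Our test compares two bits, and when they differ, a binary search is certain to find a new swap. The main new observation is that this test misses nothing. Theorem~\ref{thm:dynamic} also has an analogue of the first idea, a hierarchy in which changing depth is cheap and each search is confined to one depth. The approximate counters and shortcuts of~\cite{HHKPT} enter only through the black box use of that structure in Corollary~\ref{cor:mst}.

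Several other ingredients are borrowed. The concave chains come from~\cite{Eppstein98,Dey}, the recursion on halves of $E$ from~\cite{FSE}, and the random sampling of boundaries from Clarkson~\cite{Clarkson}. Moving a dynamic data structure through a line arrangement is used in~\cite{KT}. The lower bound follows the point--line incidence approach of~\cite{Eppstein98}, modified so that every incidence hides one bit.

\paragraph{Organization of the Paper.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:overview} describes the algorithm and states the operations that it needs (Lemma~\ref{lem:backbone}). Section~\ref{sec:search} analyzes the search procedure and proves Theorem~\ref{thm:rank}. Sections~\ref{sec:hierarchy} and~\ref{sec:operations} build the hierarchy and prove Lemma~\ref{lem:backbone} and Theorem~\ref{thm:dynamic}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}, and Section~\ref{sec:conclusion} lists open problems.

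\section{Preliminaries}\label{sec:prelim}

\paragraph{Lines and Crossings.}
We identify $e$ with the line $w_e$ in the time--weight plane. We assume $m\ge2$, $r\ge1$, and \emph{general position}: the slopes $b_e$ are distinct, and so are the $\binom m2$ \emph{crossing times} of pairs of lines. Other inputs are handled by symbolic perturbation~\cite{EM}, and $k$ then refers to the perturbed instance. We write $\lambda^+$ for a time immediately after $\lambda$. Comparisons at $\lambda^+$ break ties by slope.

\paragraph{Status.}
Let $\lambda$ not be a crossing time, and let $L_e(\lambda)$ be the set of elements lighter than $e$. The \emph{status} of $e$ is
\[
\chi_e(\lambda)=\rk(L_e(\lambda)+e)-\rk(L_e(\lambda))\in\{0,1\}.
\]
By the greedy algorithm, $B(\lambda)=\{e:\chi_e(\lambda)=1\}$. When we work in a restriction $M|X$, we take $L_e(\lambda)\subseteq X$ and write $B_X(\lambda)$ for the basis.

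\begin{lemma}[Slope Property]\label{lem:slope}
The basis changes only at crossing times. When $e$ and $f$ cross, with $b_e>b_f$, either nothing changes, or $e$ leaves the basis and $f$ enters it.
\end{lemma}

\begin{proof}
At this crossing $L_e$ gains $f$, $L_f$ loses $e$, and no other set $L_g$ changes. By submodularity, $\chi_e$ cannot increase and $\chi_f$ cannot decrease. Their sum is unchanged, because all bases have the same size.
\end{proof}

We use two published results.

\begin{theorem}[Dey~\cite{Dey}]\label{thm:dey}
A parametric matroid with $m$ elements and rank at most $r$ has $O(mr^{1/3})$ swaps.
\end{theorem}

\begin{theorem}[Huang et al.~\cite{HHKPT}]\label{thm:conn}
An initially empty $n$-vertex graph can be maintained by a Las Vegas data structure under edge insertions, edge deletions, and connectivity queries in $O(\log n(\log\log n)^2)$ amortized expected time per operation.
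\end{theorem}

\paragraph{Chains and Guides.}
A \emph{chain} over $X\subseteq E$ is a concave piecewise linear function on $\mathbb R$ whose pieces lie on lines of $X$. It \emph{carries} $e$ while it runs along $w_e$. A \emph{guide} for $X$ is a set of chains over $X$ such that, at every non-crossing time $\lambda$, the chains carry distinct elements, and these include all of $B_X(\lambda)$. The lines of $X$ themselves form the \emph{trivial guide}.

\begin{lemma}\label{lem:guide}\leavevmode
\begin{enumerate}
\item[(1)] Let $X$ be the disjoint union of $X_1$ and $X_2$, which have $k_1$ and $k_2$ swaps. Their solutions yield a guide for $X$ with at most $2r$ chains and $k_1+k_2$ vertices.
\item[(2)] For any guide for $X$, the set $L_e(\lambda)$ is spanned by those of its members that are carried at time $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j=1,2$, start one chain on each element of $B_{X_j}(-\infty)$. At each swap of $X_j$, move the chain of the leaving element to the entering one. The chains are concave by Lemma~\ref{lem:slope}, and they carry exactly $B_{X_j}(\lambda)$. An element of $X_j\setminus B_{X_j}(\lambda)$ is spanned by lighter elements, so it is not in $B_X(\lambda)$.

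(2) The set $L_e(\lambda)$ is spanned by $L_e(\lambda)\cap B_X(\lambda)$, and these elements are carried.
\end{proof}

\subsection{Computational Model}

Comparing two weights or two crossing times takes constant time. A \emph{step} is either a constant amount of ordinary computation or one operation of the dynamic oracle. One instance of the oracle serves the whole algorithm. The operations issued depend only on the input and on our own random choices, and not on any randomness inside the oracle.

\section{Overview of the Algorithm}\label{sec:overview}

The \underline{underlined} phrases below are the only places where the algorithm accesses the matroid. Lemma~\ref{lem:backbone} supplies them in the dynamic model.

\subsection{Tracks}

A \emph{track} of $e$ is an open, possibly unbounded time interval whose ends are not crossing times. A swap \emph{lies on} the track if it involves $e$ and occurs within the interval. A family of tracks is \emph{closed} if
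\begin{itemize}
\item the tracks of any one element are disjoint, and
\item every swap that lies on a track of the family lies on tracks of both of its elements.
\end{itemize}
The elements that have tracks are the \emph{participants} of the family. For example, giving every element the track $\mathbb R$ produces a closed family.

\subsection{The Search Procedure}\label{sec:procedure}

\paragraph{Intuition.}
If an element has different statuses at two times, a binary search between those times finds one of its swaps. If the statuses agree, the element may still have left and come back, and excluding this for one element can be expensive. We never try to exclude it. An element that comes back displaces a steeper element, whose status then also needs explaining. This can continue only until the steepest element involved, and there the discrepancy is visible.

\paragraph{Implementation.}
The procedure is given a closed family with participant set $P$. It records swaps in no particular time order. The recorded swaps of $e$ cut the tracks of $e$ into open intervals called \emph{gaps}. Each gap has two \emph{labels}, the statuses of $e$ just inside its two ends. A gap is \emph{dirty} if its labels differ.

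Initially the gaps are the tracks, and we \underline{label the ends of all tracks}. While some element $e$ has a dirty gap, we do the following.
\begin{enumerate}
\item Let $\mu_1<\dots<\mu_h$ be the times in the gap at which $e$ crosses another participant. Let $c_0$ be the left label, and let $c_j=\chi_e(\mu_j^+)$ for $j\ge1$.
\item Find $j$ with $c_{j-1}\ne c_j$ by binary search. Each step of the search \underline{probes the status of $e$} at one time $\mu_j^+$.
\item Let $f$ be the element that crosses $e$ at $\mu_j$. Record the swap of $e$ and $f$, and split the gaps of $e$ and $f$ at $\mu_j$. The steeper element gets label $1$ before $\mu_j$ and $0$ after it. The other element gets $0$ before and $1$ after.
\end{enumerate}

\subsection{The Backbone of the Algorithm}

A rank oracle answers a probe with two queries. With a dynamic oracle, a probe could require changing most of $S$. We therefore cut the plane into \emph{cells}, so that the sets needed within one cell are close to each other, and run the search procedure on each cell separately.

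\begin{lemma}\label{lem:backbone}
Let $X\subseteq E$ have $x\ge1$ elements. Suppose we are given a guide for $X$ with $N$ chains and $v$ vertices, and a parameter $\sigma\ge1$. There are random variables $t$ and $W$, with
\[
\mathbb E[t]=N/\sigma,\qquad \mathbb E[W]=O(\sigma\log m),\qquad 1\le W\le x,
\]
and a sequence of closed families of tracks, one per cell, with the following properties. Every swap of $M|X$ lies on the tracks of exactly one family, and each family has at most $2W$ participants. The following operations are supported (number of steps in parentheses).
\begin{enumerate}
\item[(1)] Visit the cells in turn, producing the tracks of each cell with their ends labeled \ $\big(O((x(t+1)+v)\log m)$ in total$\big)$.
\item[(2)] Probe the status of a participant at a given time on one of its tracks in the current cell \ $(O(W))$.
\end{enumerate}
\end{lemma}

\section{Analysis of the Search Procedure}\label{sec:search}

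\begin{lemma}\label{lem:search}
The search procedure records exactly the swaps that lie on the given tracks. For each swap it makes at most $\lceil\log_2|P|\rceil$ probes and does $O(|P|\log m)$ further work.
\end{lemma}

\begin{proof}
We first show by induction that all labels are correct and that every iteration records a new swap.

Because the family is closed, every swap on a track of $e$ is with another participant. Inside the gap, therefore, $\chi_e$ can change only at $\mu_1,\dots,\mu_h$. It follows that $c_h$ is the right label, so $c_0\neq c_h$ and $1\le h<|P|$. Binary search keeps two indices with different values, and reaches adjacent indices after at most $\lceil\log_2 h\rceil$ probes.

The status of $e$ changes at the time $\mu_j$ that is found, so a swap occurs there. It is new, because no gap of $e$ contains a recorded swap of $e$. By closedness it lies on a track of $f$, and since it is new it lies inside a gap of $f$. The new labels are correct by Lemma~\ref{lem:slope}. Sorting the $\mu_j$ and updating search trees of gaps take $O(|P|\log m)$ time.

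Now suppose that the procedure has stopped while some swap on the tracks is unrecorded. Among all such swaps, choose one whose leaving element $e$ has the largest slope. This swap lies in a gap of $e$, and the gap is not dirty. Hence $e$ also enters the basis at some time in the same gap. That second swap lies on the tracks and is unrecorded. By Lemma~\ref{lem:slope}, its leaving element is steeper than $e$, which contradicts the choice of $e$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rank}}

Give every element the track $\mathbb R$. The statuses at $-\infty$ follow from the ranks of the $m$ nonempty prefixes of the weight order at $-\infty$, and likewise at $+\infty$. Labeling thus takes $2m$ queries and also gives $B(-\infty)$. A probe takes two queries. By Lemma~\ref{lem:search}, all swaps are found with at most $2k\lceil\log_2m\rceil$ further queries. Sorting them by time gives the output. The worst case bound follows from Theorem~\ref{thm:dey}. \qed

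\begin{remark}
The argument applies to any submodular function $F$ in place of $\rk$. The status becomes the marginal value $F(L_e+e)-F(L_e)$. At a crossing, a nonnegative amount of status passes from the steeper element to the other, and we call the crossing a swap if that amount is positive. The labels are now real numbers, and the new labels at a swap cost $O(1)$ extra evaluations. The proof of Lemma~\ref{lem:search} is otherwise unchanged. So all $k$ breakpoints of the Lov\'asz extension of $F$ along a generic line can be found with $O(m+k\log m)$ evaluations of $F$.
\end{remark}

\section{The Depth Hierarchy}\label{sec:hierarchy}

Throughout this section and the proof of Lemma~\ref{lem:backbone}, fix $X$, its guide, and $\sigma$.

\paragraph{Fences and Depths.}
Sample each chain of the guide independently with probability $1/\sigma$, and let $t$ be the number sampled. Raise each sampled chain by a positive infinitesimal $\varepsilon$, and call the result a \emph{fence}. The \emph{depth} of a point is the number of fences strictly above it. Let $d_e(\lambda)\in[0,t]$ be the depth of the point $(\lambda,w_e(\lambda))$, and define
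\[
G_i(\lambda)=\{e\in X: d_e(\lambda)\ge i\},\qquad\text{so that}\qquad X=G_0\supseteq G_1\supseteq\dots\supseteq G_{t+1}=\emptyset .
\]
Every element of $X$ has a depth, whether or not it is carried. This matters because a vertex of the guide changes the set of carried elements but changes none of the sets $G_i$.

\begin{invariant}[The Depth Invariant]\label{inv:depth}
If $w_f(\lambda)\le w_e(\lambda)$, then $d_f(\lambda)\ge d_e(\lambda)$.
\end{invariant}

The invariant holds by definition. Unlike in~\cite{HHKPT}, depths may move in both directions, and it is concavity that bounds the number of moves.

\begin{lemma}\label{lem:changes}
There are at most $2xt$ depth changes, and they can be listed in $O(xt\log m)$ time. They occur at distinct times, none of which is a crossing time, and each changes one depth by one.
\end{lemma}

\begin{proof}
For a fence $\varphi$ and an element $e$, the function $\varphi-w_e$ is concave and has at most $m$ pieces. It is therefore positive on an interval, whose ends can be found by binary search. This gives at most two changes per pair. Sorting them yields the depth function of each element.

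Suppose that $e$ meets a fence whose chain carries $g$ at that time, and let $\lambda_{eg}$ be the crossing time of $e$ and $g$. The meeting time is $\lambda_{eg}+\varepsilon/(b_e-b_g)$. By general position, these times are distinct for distinct ordered pairs $(e,g)$, and they are not crossing times. Only one chain carries $g$ at such a time, so $e$ crosses exactly one fence.
\end{proof}

\paragraph{Width.}
Let $W$ be the largest number of carried elements that have the same depth at the same non-crossing time, or $1$ if there are no chains.

\begin{lemma}\label{lem:width}
$\mathbb E[W]=O(\sigma\log m)$.
\end{lemma}

\begin{proof}
Fix a non-crossing time, and list the chains from lowest to highest. By Invariant~\ref{inv:depth}, the carried elements of one depth form a consecutive run in this list. No three lines are ever within $\varepsilon$ of each other. So the fence of a sampled chain separates its element from every carried element at least two positions higher. Consequently, no chain in a run is sampled, except possibly the top two.

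If $W\ge s+2$, then at some time $s$ consecutive chains are all unsampled. The order of the chains does not depend on the sample and changes only at crossing times. There are thus at most $m^2$ orders, each with at most $m$ starting positions, and
\[
\Pr[W\ge s+2]\le m^3(1-1/\sigma)^s\le m^3e^{-s/\sigma}.
\]
For $s=\lceil4\sigma\ln m\rceil$ this is at most $1/m$. The lemma follows because $W\le m$.
\end{proof}

\paragraph{Events and Cells.}
An \emph{$i$-event} is a change of some depth to or from $i$, or a vertex of the guide at a point of depth $i$. Let $n_i$ be the number of $i$-events. By Lemma~\ref{lem:changes}, $\sum_i n_i\le4xt+v$.

For each $i\in[0,t]$, cut the time axis immediately after every $W$-th $i$-event. This gives $\lfloor n_i/W\rfloor+1$ open \emph{windows}, each containing at most $W$ $i$-events. A \emph{cell} is a pair $(i,I)$, where $I$ is a window of depth $i$. Since $W\le x$,
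\begin{equation}\label{eq:cells}
W\cdot(\text{number of cells})\le\sum_i n_i+(t+1)W=O(x(t+1)+v).
\end{equation}

Let $P$ be the set of elements that, at some time in $I$, are carried and have depth $i$. The tracks of the cell $(i,I)$ are, for each $e\in P$, the maximal open subintervals of $I$ on which $d_e=i$.

\begin{lemma}\label{lem:cell}\leavevmode
\begin{enumerate}
\item[(1)] A cell has at most $2W$ participants and at most $3W$ tracks.
\item[(2)] Its tracks form a closed family. The swaps on them are exactly those that occur during $I$ at a point of depth $i$.
\item[(3)] If $\lambda\in I$ is not a crossing time and $d_e(\lambda)=i$, then $L_e(\lambda)$ has the same span as
\[
G_{i+1}(\lambda)\cup\{f\in P: w_f(\lambda)<w_e(\lambda)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) At the start of $I$, at most $W$ carried elements have depth $i$. Each $i$-event adds at most one more, so $|P|\le2W$. A track begins either at the start of $I$ or at an $i$-event, so there are at most $|P|+W$ tracks.

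(2) The ends of the tracks are ends of $I$ or times of depth changes, and hence are not crossing times. A swap on a track clearly occurs during $I$ at depth $i$. Conversely, take any swap during $I$ at a point of depth $i$. No depth changes at a crossing time, so both of its elements have depth $i$ in a neighborhood of the swap. The leaving element is in the basis just before the swap, and the entering element is in it just after. Each is therefore carried at some time in $I$ at which it has depth $i$. So both are in $P$, and the swap lies on tracks of both.

(3) By Invariant~\ref{inv:depth}, the displayed set is contained in $L_e(\lambda)$, and every member of $L_e(\lambda)$ has depth at least $i$. A carried member of depth greater than $i$ is in $G_{i+1}(\lambda)$, and a carried member of depth $i$ is in $P$. The displayed set thus contains all carried members of $L_e(\lambda)$. Now apply Lemma~\ref{lem:guide}(2).
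\end{proof}

\section{Main Operations --- Proof of Lemma~\ref{lem:backbone}}\label{sec:operations}

The claims about $t$, $W$, and the families follow from the sampling and from Lemmas~\ref{lem:width} and~\ref{lem:cell}. It remains to implement the two operations.

\paragraph{Building the Hierarchy.}
List the depth changes by Lemma~\ref{lem:changes}, and sort them together with the vertices of the guide. One pass over this list, tracking which elements are carried and counting them by depth, gives $W$ and the $i$-events for every $i$. Passes over the $i$-events then give the windows, participants, and tracks. By~\eqref{eq:cells} and Lemma~\ref{lem:cell}(1), all of this takes $O((x(t+1)+v)\log m)$ time.

\paragraph{Labeling the Depth Changes.}
Suppose that $d_e$ changes between $i-1$ and $i$ at time $\lambda$, in either direction. Then $e$ lies on the $i$-th highest fence at that time, so $L_e(\lambda)=G_i(\lambda)\setminus\{e\}$.

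For each $i=1,\dots,t$, load $G_i(-\infty)$ into the oracle and replay the changes of $G_i$ in time order. Call $\Spans(e)$ just before inserting $e$ and just after deleting $e$. Then empty the oracle. This gives the status of $e$ at each of its depth changes, in $O(xt)$ steps in total. Since a depth change does not occur at a crossing time, the status is the same on both sides of it.

\paragraph{Operation (1) --- Visiting the Cells.}
Treat the depths one at a time, and the windows of each depth $i$ from left to right. The oracle holds $G_{i+1}(\lambda)$ for a \emph{cursor} time $\lambda$ in the current window. Every change of $G_{i+1}$ is an $i$-event. So the cursor can be moved anywhere in the window, forwards or backwards, with at most $W$ insertions and deletions. Loading the oracle at the start of a depth and emptying it at the end take $O(x)$ steps.

The ends of tracks that are depth changes are already labeled. To label the tracks that reach an end of the window, move the cursor to that end. Go through the participants of depth $i$ in order of increasing weight, calling $\Spans$ on each and then inserting it. Finally delete them again. By Lemma~\ref{lem:cell}(3), the answers give the statuses. This takes $O(W\log m)$ steps per cell, which is within the claimed total by~\eqref{eq:cells}.

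\paragraph{Operation (2) --- Probing.}
To find $\chi_e(\lambda)$, move the cursor to $\lambda$. Insert the participants that are lighter than $e$ and not yet present, call $\Spans(e)$, and delete those participants again. The answer is correct by Lemma~\ref{lem:cell}(3), and the probe takes $O(W)$ steps. \qed

\subsection{Proof of Theorem~\ref{thm:dynamic}}

Given $X$ and a guide, compute $B_X(-\infty)$ greedily and run the search procedure in every cell. By Lemmas~\ref{lem:backbone} and~\ref{lem:search}, this finds all $k_X$ swaps of $M|X$, whatever the sample, at a cost of $O(W\log m)$ steps per swap. The number $k_X$ does not depend on the sample. The expected number of steps is therefore
\begin{equation}\label{eq:cost}
O\big((x+v+xN/\sigma)\log m+k_X\,\sigma\log^2m\big).
\end{equation}

\paragraph{The Worst Case Bound.}
Split $E$ into two halves and solve them recursively. Single elements are trivial. To solve a set $X$ from its two halves, use the guide of Lemma~\ref{lem:guide}(1) and $\sigma=\lceil r^{1/3}\rceil$. Then $N\le2r$, and Theorem~\ref{thm:dey} gives $v=O(xr^{1/3})$ and $k_X=O(xr^{1/3})$. So~\eqref{eq:cost} is $O(xr^{2/3}\log^2m)$. The sets at each of the $O(\log m)$ levels of the recursion have total size at most $m$. The total is $O(mr^{2/3}\log^3m)$ expected steps.

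\paragraph{The Output-Sensitive Bound.}
Use the trivial guide for $X=E$, which has $N=m$ and $v=0$. For $K=1,4,16,\dots$, run the algorithm with $\sigma=\lceil m/\sqrt K\rceil$. Abandon the run and empty the oracle as soon as $K+1$ swaps have been found. The first run with $K\ge k$ finishes, so every run has $K\le\max\{1,4k\}=O(m^2)$ and hence $\sigma=O(m/\sqrt K)$. By~\eqref{eq:cost}, with $K+1$ in place of $k_X$, a run takes $O(m\sqrt K\log^2m)$ expected steps. These bounds form a geometric series with sum $O(m\sqrt{k+1}\log^2m)$.

In both algorithms a step costs $O(U)$ amortized expected time. \qed

\medskip
The theorem gives $\tilde O(mr^{2/3})$ time for any class of matroids with a polylogarithmic dynamic oracle; see~\cite{BMNT} for examples. In a graphic matroid, $\Spans$ is a connectivity query, so Theorem~\ref{thm:conn} is such an oracle.

\begin{corollary}\label{cor:mst}
The parametric minimum spanning trees of a connected simple graph with $n$ vertices and $m$ edges can be computed in $O(mn^{2/3}\log^4n(\log\log n)^2)$ expected time.
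\end{corollary}

\section{The Lower Bound --- Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

We fix the weights and construct $2^{\Omega(mr^{1/3})}$ transversal matroids that all have different solutions. Let $D=\lfloor(r/3)^{1/3}\rfloor\ge1$, and write $[a]=\{1,\dots,a\}$.

\paragraph{Points and Lines.}
Take the $2D^3$ points of $[D]\times[2D^2]$ and the $D^3$ lines $y=sz+c$ with $s\in[D]$ and $c\in[D^2]$. Each line contains $D$ of the points, so there are $D^4$ incidences. Apply the shear $(z,y)\mapsto(z+y/(4D^2),y)$. It preserves incidences and leaves the lines non-vertical.

Call the resulting point set $Q$. Its points $p=(\lambda_p,y_p)$ have distinct abscissae. Let $\delta=1/(16D^2)$, so that the abscissae are at least $4\delta$ apart.

\paragraph{Weights.}
Each line $\ell$, with slope $s_\ell$, becomes an element of weight $w_\ell(\lambda)=\ell(\lambda)+\eta s_\ell^2$, where $\eta>0$ is small. For each incidence $(\ell,p)$, define the \emph{test time}
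\[
\lambda_{\ell,p}=\lambda_p-2\eta s_\ell .
\]
Choose $\eta$ so that $|\lambda_{\ell,p}-\lambda_p|\le\delta$ for all incidences. If $\ell'$ is another line through $p$, then
\[
w_{\ell'}(\lambda_{\ell,p})-w_\ell(\lambda_{\ell,p})=\eta(s_{\ell'}-s_\ell)^2>0 .
\]
So at its test time, $\ell$ is the lightest of the lines through $p$.

Choose $Z$ so large that $|w_\ell|<Z\delta$ for all lines at all test times. For each $q\in Q$, add two \emph{blockers}, with weights
\[
Z(\lambda-\lambda_q+2\delta)\qquad\text{and}\qquad Z(\lambda_q-\lambda+2\delta).
\]
At time $\lambda_{\ell,p}$, both blockers of $p$ weigh at least $Z\delta$. For $q\ne p$ we have $|\lambda_{\ell,p}-\lambda_q|\ge3\delta$, so one blocker of $q$ weighs at most $-Z\delta$ and the other at least $Z\delta$. There are $5D^3$ elements so far.

\paragraph{The Matroids.}
Let $A$ be any set of incidences. Join each blocker to its own point, and join $\ell$ to $p$ whenever $(\ell,p)\in A$. Call a set of elements independent if it can be matched into $Q$. This is a transversal matroid of rank $|Q|$.

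Run the greedy algorithm at time $\lambda_{\ell,p}$. It first takes one blocker of every $q\ne p$, and then examines the lines. A blocker can be matched only to its own point, so a line can be added to these blockers if and only if it is joined to $p$. All lines joined to $p$ pass through $p$, and $\ell$ is the lightest line through $p$. Hence
\begin{equation}\label{eq:bit}
\ell\in B(\lambda_{\ell,p})\iff(\ell,p)\in A .
\end{equation}

\paragraph{Repetition.}
Make $J=\lfloor(m-r)/(5D^3)\rfloor\ge1$ copies of the elements. All copies are matched into the same set $Q$, and copy $j\in[J]$ has its own set of incidences $A_j$.

Let $\Lambda=4(D+1)$, so that all test times lie in $[0,\Lambda/4]$. Let $\tau_j(\lambda)=(\lambda-j\Lambda)^2-\lambda^2$, which is linear in $\lambda$. The $j$-th copy of an element $e$ gets the weight
\[
\tau_j(\lambda)+\kappa\,w_e(\lambda-j\Lambda),
\]
where $\kappa>0$ is small. At time $j\Lambda+\lambda_{\ell,p}$ we have $\tau_{j'}-\tau_j\ge\Lambda^2/2$ for every $j'\ne j$. For small enough $\kappa$, therefore, all of copy $j$ is lighter than every other copy at that time, and its elements are ordered as before. So~\eqref{eq:bit} holds for copy $j$ and $A_j$ at the shifted test times.

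Add $r-2D^3$ coloops, and then loops, to reach rank exactly $r$ and size exactly $m$. The argument uses finitely many strict inequalities between weights, and none depends on the sets $A_j$. We may thus perturb the weights once into general position, with no crossing at a test time.

\paragraph{Counting.}
The solution determines all the sets $A_j$. These encode
\[
H=JD^4\ge(m-r)D/10=\Omega(mr^{1/3})
\]
bits. Choose them uniformly at random, and fix the random bits of the algorithm. A rank query has at most $r+1$ possible answers. An algorithm that makes at most $T$ queries therefore has at most $(r+1)^T$ possible outputs, and it is correct with probability at most $(r+1)^T/2^H$. Success probability $2/3$ requires $T\ge(H-1)/\log_2(r+1)$. \qed

\section{Conclusion}\label{sec:conclusion}

The worst case number of rank queries for parametric matroid optimization lies between $\Omega(mr^{1/3}/\log r)$ and $O(mr^{1/3}\log m)$. With a dynamic oracle, a polynomial gap remains between the output size and our bound of $\tilde O(mr^{2/3})$. The bottleneck is the balance in~\eqref{eq:cost} between $mr/\sigma$ depth changes and probes of cost $\sigma$. To improve on it, one would have to skip most depth changes or decide a status without assembling the lighter elements of its cell.

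We also do not know the complexity of the problem when only independence queries are allowed. Our probes need the rank of a set that is usually dependent, so the method does not apply directly.

\begin{thebibliography}{99}

\bibitem{AEGH} P.~K. Agarwal, D.~Eppstein, L.~J. Guibas, and M.~R. Henzinger. Parametric and kinetic minimum spanning trees. In \emph{Proc.\ 39th FOCS}, pages 596--605, 1998.

\bibitem{BFR} O.~Bachtler, F.~Fritz, and S.~Ruzika. An adjacency-based algorithm for computing all extreme-supported non-dominated points of a bi-objective combinatorial optimisation problem. arXiv:2601.19615, 2026.

\bibitem{BMNT} J.~Blikstad, S.~Mukhopadhyay, D.~Nanongkai, and T.-W. Tu. Fast algorithms via dynamic-oracle matroids. In \emph{Proc.\ 55th STOC}, 2023.

\bibitem{Clarkson} K.~L. Clarkson. New applications of random sampling in computational geometry. \emph{Discrete Comput.\ Geom.}, 2:195--222, 1987.

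\bibitem{Dey} T.~K. Dey. Improved bounds for planar $k$-sets and related problems. \emph{Discrete Comput.\ Geom.}, 19:373--382, 1998.

\bibitem{EM} H.~Edelsbrunner and E.~P. M\"ucke. Simulation of simplicity: a technique to cope with degenerate cases in geometric algorithms. \emph{ACM Trans.\ Graph.}, 9(1):66--104, 1990.

\bibitem{ES} M.~J. Eisner and D.~G. Severance. Mathematical techniques for efficient record segmentation in large shared databases. \emph{J.~ACM}, 23(4):619--635, 1976.

\bibitem{Eppstein98} D.~Eppstein. Geometric lower bounds for parametric matroid optimization. \emph{Discrete Comput.\ Geom.}, 20:463--476, 1998.

\bibitem{Eppstein21} D.~Eppstein. A stronger lower bound on parametric minimum spanning trees. arXiv:2105.05371, 2021.

\bibitem{FSE} D.~Fern\'andez-Baca, G.~Slutzki, and D.~Eppstein. Using sparsification for parametric minimum spanning tree problems. \emph{Nordic J.\ Comput.}, 3(4):352--366, 1996.

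\bibitem{Gusfield} D.~Gusfield. Bounds for the parametric minimum spanning tree problem. In \emph{Proc.\ Humboldt Conf.\ on Graph Theory, Combinatorics and Computing}, 1979.

\bibitem{HT} M.~R. Henzinger and M.~Thorup. Sampling to provide or to bound: with applications to fully dynamic graph algorithms. \emph{Random Struct.\ Algorithms}, 11(4):369--379, 1997.

\bibitem{HLT} J.~Holm, K.~de~Lichtenberg, and M.~Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J.~ACM}, 48(4):723--760, 2001.

\bibitem{HHKPT} S.-E. Huang, D.~Huang, T.~Kopelowitz, S.~Pettie, and M.~Thorup. Fully dynamic connectivity in $O(\log n(\log\log n)^2)$ amortized expected time. \emph{TheoretiCS}, 2, Article~6, 2023.

\bibitem{KT} N.~Katoh and T.~Tokuyama. Notes on computing peaks in $k$-levels and parametric spanning trees. arXiv:cs/0103024, 2001.

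\bibitem{Survey} L.~Nemesch, S.~Ruzika, C.~Thielen, and A.~Wittmann. A survey of exact and approximation algorithms for linear-parametric optimization problems. arXiv:2501.11544, 2025.

\end{thebibliography}

\end{document}
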